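\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{defin}[teor]{Definition}
\theoremstyle{definition}
\newtheorem{oss}[teor]{Remark}

\newcommand{\Star}{\mathrm{Star}}
\newcommand{\F}{\mathcal{F}}

\title{Comaximal factorizations and localizations of star operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Star operations, overrings, Jaffard families, comaximal ideals}
\subjclass[2020]{13A15, 13G05}

\begin{document}

\begin{abstract}
We give a short proof of Spirito's theorem that, if $\Theta$ is a Jaffard family on a domain $R$, then $\Star(R)$ is order-isomorphic to the product of the sets $\Star(T)$, $T\in\Theta$. The proof works directly with the comaximal factorizations that define a Jaffard family, and needs none of the structure theory of such families. We also recover the fact that the isomorphism respects the usual properties of star operations.
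\end{abstract}

\maketitle

\section{Introduction}
A natural way to study the set $\Star(R)$ of star operations on an integral domain $R$ \cite[Section 32]{gilmer} is to compare it with the corresponding sets for simpler overrings. Houston, Mimouni and Park localized star operations of finite type, and counted the star operations on $h$-local Pr\"ufer domains and on certain Noetherian domains \cite{twostar,hmp}. Spirito then proved a general decomposition \cite[Theorem 5.4]{starloc}: if $\Theta$ is a Jaffard family on $R$, in the sense of Fontana, Houston and Lucas \cite[Section 6.3]{fhl}, then every star operation on $R$ extends to every $T\in\Theta$, and extension identifies $\Star(R)$ with $\prod_{T\in\Theta}\Star(T)$.

The proof in \cite{starloc}, which is the only one we know of, starts from the structure theorem \cite[Theorem 6.3.1]{fhl}. By that theorem, $\Theta$ is complete, each $T\in\Theta$ is flat, and $T\cdot\bigcap_{S\neq T}S$ is the quotient field. From this one deduces that extension to $T$ commutes with arbitrary nonzero intersections, and then with nonzero colon ideals; the latter fact gives extendability. A separate computation with flatness gives the injectivity of the map from the product to $\Star(R)$ (see \cite[Propositions 4.5 and 5.1, Lemma 5.3]{starloc}).

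Here we show that this chain of results can be bypassed. By the definition of a Jaffard family, every nonzero ideal factors as $I=B\,(IT\cap R)$, and the cofactor $B$ satisfies $BT=T$. This gives, in one line, the formula
\[
I^\ast T=(IT\cap R)^\ast T,
\]
whose right-hand side depends only on $IT$. The same cofactor, for principal $I$, shows that the two maps in the theorem are inverse to each other. The whole argument consists of Lemmas \ref{lem:cofactor} and \ref{lem:glue} and the proof of Theorem \ref{thm:main}, together with routine checks of the axioms. It does not use flatness, prime ideals, colon ideals or a general distributive law for intersections. We end by deriving the transfer of properties between $\ast$ and its extensions (Theorem \ref{thm:properties}).

The theorems are Spirito's, and the auxiliary facts are known as well: completeness and flatness are part of \cite[Theorem 6.3.1]{fhl}, and the statement of Lemma \ref{lem:glue} is a case of \cite[Lemma 5.2]{starloc}. What we contribute is the shorter route from the definition to the theorem.

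\section{Preliminaries and notation}\label{sec:prelim}
Throughout, $R$ is an integral domain with quotient field $K$, and an \emph{overring} is a ring between $R$ and $K$. All ideals and fractional ideals are nonzero, and ``ideal'' means integral ideal. The set of fractional ideals of $R$ is $\F(R)$.

A \emph{star operation} on $R$ is an extensive, order-preserving and idempotent map $I\mapsto I^\ast$ on $\F(R)$ such that $R^\ast=R$ and $(xI)^\ast=xI^\ast$ for all nonzero $x\in K$. By the last axiom, it is determined by its values on ideals. We order $\Star(R)$ by setting $\ast_1\leq\ast_2$ if $I^{\ast_1}\subseteq I^{\ast_2}$ for all $I$, and we order products componentwise. Since $bA^\ast=(bA)^\ast\subseteq(BA)^\ast$ for every nonzero $b\in B$, we have
\begin{equation}\label{eq:mult}
BA^\ast\subseteq(BA)^\ast\qquad\text{for all }A,B\in\F(R).
\end{equation}

We need two standard constructions. For the first, let $T$ be an overring whose fractional ideals all have the form $IT$ with $I\in\F(R)$. Following \cite[Definition 3.1]{starloc}, we call $\ast\in\Star(R)$ \emph{extendable to $T$} if $I^\ast T$ depends only on $IT$, and in this case we set
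\[
(IT)^{\ast_T}:=I^\ast T.
\]
Then $\ast_T\in\Star(T)$. Indeed, if $IT\subseteq JT$, then $JT=(I+J)T$, so that $I^\ast T\subseteq(I+J)^\ast T=J^\ast T$; each of the other axioms follows on multiplying the corresponding axiom for $\ast$ by $T$.

For the second, let $\Theta$ be a set of overrings with intersection $R$, and take $\ast^{(T)}\in\Star(T)$ for every $T\in\Theta$. Let $\sharp=\bigwedge_{T\in\Theta}\ast^{(T)}$ be the map defined by
\[
I^\sharp:=\bigcap_{T\in\Theta}(IT)^{\ast^{(T)}}.
\]
It is extensive and order-preserving, fixes $R$ and commutes with multiplication by nonzero elements of $K$; in particular, it maps $\F(R)$ to itself. It is idempotent because $I^\sharp T\subseteq(IT)^{\ast^{(T)}}$ for every $T$. Thus $\sharp\in\Star(R)$.

Both constructions visibly preserve the order.

\section{Jaffard families}
We use the definition in \cite[Definition 4.1]{starloc}, which comes from \cite[Section 6.3]{fhl}.

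\begin{defin}\label{def:jaffard}
A set $\Theta$ of overrings of $R$, with $K\notin\Theta$, is a \emph{Jaffard family} on $R$ if:
\begin{enumerate}[label=\textup{(J\arabic*)}]
\item\label{J1} $\bigcap_{T\in\Theta}T=R$;
\item\label{J2} each nonzero element of $R$ is a unit in all but finitely many $T\in\Theta$;
\item\label{J3} $I=\prod_{T\in\Theta}(IT\cap R)$ for every ideal $I$ of $R$;
\item\label{J4} for every ideal $I$ of $R$, the ideals $IT\cap R$ are pairwise comaximal.
\end{enumerate}
\end{defin}

From now on, $\Theta$ is a Jaffard family on $R$, and $S,T$ denote members of $\Theta$. By \ref{J2}, almost all factors in \ref{J3} are equal to $R$. A product of pairwise comaximal ideals is their intersection; so, using \ref{J1}, we get that $\Theta$ is \emph{complete}:
\begin{equation}\label{eq:complete}
I=\bigcap_{T\in\Theta}IT\qquad\text{for every ideal $I$ of $R$}.
\end{equation}

\begin{lemma}\label{lem:cofactor}
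Let $I$ be an ideal of $R$ and let $T\in\Theta$. There is an ideal $B$ of $R$ such that
\[
I=B\,(IT\cap R),\qquad BT=T,\qquad B\subseteq IS\ \text{ for all }S\neq T.
\]
\end{lemma}
\begin{proof}
Take $B:=\prod_{S\neq T}(IS\cap R)$. The first property is \ref{J3}, and the third is clear. By \ref{J4}, $B+(IT\cap R)=R$, and hence $T=BT+IT$. Since $I\subseteq B$, this says that $T=BT$.
\end{proof}

\begin{lemma}\label{lem:glue}
For each $S\in\Theta$, let $J_S$ be an ideal of $S$, and suppose that $J:=\bigcap_{S\in\Theta}J_S$ is nonzero. Then $JT=J_T$ for every $T\in\Theta$.
\end{lemma}
\begin{proof}
Clearly $JT\subseteq J_T$. Let $x\in J_T$. Since $J$ is a nonzero ideal of $R$, there is a nonzero $b\in R$ with $xb\in J$. Let $B$ be given by Lemma \ref{lem:cofactor} for the ideal $bR$. Then $xB\subseteq J_T$, and $xB\subseteq xbS\subseteq J_S$ for $S\neq T$. Therefore $xB\subseteq J$, and $x\in xT=xBT\subseteq JT$.
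\end{proof}

Taking $J_S=S$ for all $S\neq T$, we obtain
\begin{equation}\label{eq:extended}
(J\cap R)T=J\qquad\text{for every ideal $J$ of $T$}.
\end{equation}
After clearing denominators, it follows that every fractional ideal of $T$ is extended from $\F(R)$, as required in Section \ref{sec:prelim}.

\begin{oss}
The following two observations are not used in our proofs; they only match the present setting with the literature.
\begin{enumerate}[(1)]
\item In \cite{starloc}, extendability is defined for flat overrings, and each $T\in\Theta$ is indeed flat. For $x\in T$, the proof of Lemma \ref{lem:glue} (with $J_S=S$ for all $S$) gives an ideal $B$ with $xB\subseteq R$ and $BT=T$. If $P$ is a prime ideal of $R$ with $PT\neq T$, then $B\nsubseteq P$, and so $x\in R_P$. Thus $T\subseteq R_P$ whenever $PT\neq T$, which is Richman's criterion for flatness \cite[Theorem 1]{richman}.
\item Jaffard families are also defined as complete families of flat overrings that satisfy \ref{J2} and $ST=K$ for $S\neq T$ (see \cite[Proposition 4.3]{starloc} and \cite{derived}). Such a family satisfies our axioms. By flatness, $(IS\cap R)T=IST\cap T=T$ for $S\neq T$. Hence the sum of two of the ideals $IS\cap R$, for distinct $S$, generates the unit ideal in every member of the family, and equals $R$ by completeness. This is \ref{J4}, and \ref{J1} and \ref{J3} then follow from completeness.
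\end{enumerate}
\end{oss}

\section{Jaffard families and star operations}
We can now prove the decomposition theorem.

\begin{teor}[{\cite[Theorem 5.4]{starloc}}]\label{thm:main}
Let $\Theta$ be a Jaffard family on the integral domain $R$. Each $\ast\in\Star(R)$ is extendable to each $T\in\Theta$, and
\[
\lambda_\Theta\colon\ast\longmapsto(\ast_T)_{T\in\Theta}
\qquad\text{and}\qquad
\rho_\Theta\colon(\ast^{(T)})_{T\in\Theta}\longmapsto\bigwedge_{T\in\Theta}\ast^{(T)}
\]
are mutually inverse order-preserving bijections between $\Star(R)$ and $\prod_{T\in\Theta}\Star(T)$.
\end{teor}
\begin{proof}
Let $I$ be an ideal of $R$ and let $A:=IT\cap R$. By Lemma \ref{lem:cofactor}, $I=BA$ with $BT=T$. Using $I\subseteq A$ and \eqref{eq:mult}, we find
\[
I^\ast T\subseteq A^\ast T=BA^\ast T\subseteq(BA)^\ast T=I^\ast T.
\]
Thus $I^\ast T=(IT\cap R)^\ast T$ depends only on $IT$. The same holds for fractional ideals, since any two of them have a common denominator. So $\ast$ is extendable to $T$, and by Section \ref{sec:prelim} both maps are well-defined and order-preserving.

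By \eqref{eq:complete}, for every ideal $I$ of $R$ we have
\[
I^\ast=\bigcap_{T\in\Theta}I^\ast T=\bigcap_{T\in\Theta}(IT)^{\ast_T};
\]
that is, $\rho_\Theta\circ\lambda_\Theta$ is the identity.

Finally, let $\sharp:=\bigwedge_{S\in\Theta}\ast^{(S)}$ and let $I$ be an ideal of $R$. The ideals $J_S:=(IS)^{\ast^{(S)}}$ have the nonzero intersection $I^\sharp$, so Lemma \ref{lem:glue} gives
\[
(IT)^{\sharp_T}=I^\sharp T=(IT)^{\ast^{(T)}}.
\]
By \eqref{eq:extended}, $\sharp_T=\ast^{(T)}$; that is, $\lambda_\Theta\circ\rho_\Theta$ is the identity.
\end{proof}

The rest of the section concerns the properties preserved by this correspondence. Call $I$ a \emph{$\ast$-ideal} if $I=I^\ast$. Recall that $\ast$ is:
\begin{itemize}
\item \emph{stable} if $(I\cap J)^\ast=I^\ast\cap J^\ast$ for all $I,J$;
\item \emph{ab} if $(FG)^\ast\subseteq(FH)^\ast$, with $F$ finitely generated, implies $G^\ast\subseteq H^\ast$, and \emph{eab} if this holds when $G$ and $H$ are finitely generated too;
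\item \emph{Noetherian} if the $\ast$-ideals contained in $R$ satisfy the ascending chain condition;
\item \emph{of finite type} if each $I^\ast$ is the union of the $F^\ast$ with $F\subseteq I$ finitely generated;
\item \emph{semifinite} if each $\ast$-ideal $I\subsetneq R$ lies in a prime $\ast$-ideal;
\item \emph{spectral} if it has the form $I\mapsto\bigcap_{P\in\Delta}IR_P$ for a set $\Delta$ of primes.
\end{itemize}
It is enough to test each of these conditions on integral ideals.

\begin{lemma}\label{lem:dictionary}
The map $\Phi\colon I\mapsto(IT)_{T\in\Theta}$ is an order isomorphism from the set of ideals of $R$ onto the set of families $(J_T)_{T\in\Theta}$, where $J_T$ is an ideal of $T$ and $J_T=T$ for almost all $T$. Under $\Phi$, products and finite intersections are computed componentwise, and $\ast$ acts as $\ast_T$ on the component at $T$. Moreover, $I$ is finitely generated if and only if every $IT$ is.
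\end{lemma}
\begin{proof}
The map is well-defined by \ref{J2} and is an order embedding by \eqref{eq:complete}. For a family as in the statement, $\bigcap_TJ_T$ is the intersection of finitely many nonzero ideals $J_T\cap R$, so it is nonzero; hence $\Phi$ is onto by Lemma \ref{lem:glue}. Being an order isomorphism, $\Phi$ preserves finite intersections. The claims on products and on $\ast$ hold by definition.

If $I$ is finitely generated, so is each $IT$. For the converse, take a nonzero $d\in I$ and, for each of the finitely many $T$ with $dT\neq T$, a finite subset of $I$ generating $IT$. Together with $d$, these subsets generate an ideal $F$ with $\Phi(F)=\Phi(I)$, so $F=I$.
\end{proof}

In particular, if $J$ is an ideal of $T$, then $J\cap R$ has component $J$ at $T$ and component $S$ at every $S\neq T$. Hence $J\cap R$ is proper, finitely generated or a $\ast$-ideal exactly when $J$ is, respectively, proper, finitely generated or a $\ast_T$-ideal.

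\begin{teor}[{\cite[Theorem 5.6 and Proposition 5.10]{starloc}}]\label{thm:properties}
Let $\Theta$ be a Jaffard family on $R$ and let $\ast\in\Star(R)$. Each of the seven properties listed above holds for $\ast$ if and only if it holds for every $\ast_T$.
\end{teor}
\begin{proof}
\emph{Stable, ab, eab.} These conditions involve only inclusions, products, finite intersections, closures and finite generation, all of which are componentwise by Lemma \ref{lem:dictionary}. So they pass from the $\ast_T$ to $\ast$. To pass from $\ast$ to $\ast_T$, apply the condition to the contractions of the given ideals of $T$, and read off the component at $T$.

\emph{Noetherian.} Contraction embeds the ordered set of $\ast_T$-ideals in that of $\ast$-ideals. Conversely, in an ascending chain $I_1\subseteq I_2\subseteq\cdots$ of $\ast$-ideals, only the finitely many components with $I_1T\neq T$ can vary, and each of them is a chain of $\ast_T$-ideals.

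\emph{Finite type.} If $I^\ast$ is the directed union of the $F^\ast$, with $F\subseteq I$ finitely generated, then $(IT)^{\ast_T}=I^\ast T$ is the union of the $F^\ast T=(FT)^{\ast_T}$. Conversely, suppose that every $\ast_T$ is of finite type. Let $I$ be an ideal of $R$, let $x\in I^\ast$ and take a nonzero $d\in I$. For each of the finitely many $T$ with $dT\neq T$, choose a finitely generated $F_T\subseteq I$ with $x\in(F_TT)^{\ast_T}$. Then $F:=dR+\sum F_T$ satisfies $x\in\bigcap_{T\in\Theta}(FT)^{\ast_T}=F^\ast$.

\emph{Semifinite.} Suppose that every $\ast_T$ is semifinite, and let $I$ be a proper $\ast$-ideal. Some $IT$ is a proper $\ast_T$-ideal, and so lies in a prime $\ast_T$-ideal $Q$. Then $Q\cap R$ is a prime $\ast$-ideal containing $I$.

Conversely, suppose that $\ast$ is semifinite, and let $J$ be a proper $\ast_T$-ideal. Choose a prime $\ast$-ideal $P\supseteq J\cap R$. Then $PS=S$ for $S\neq T$, so that $P=PT\cap R$ by \eqref{eq:complete}, and $PT$ is a proper $\ast_T$-ideal containing $J$. It is prime: if $J_1,J_2$ are ideals of $T$ with $J_1J_2\subseteq PT$, then $(J_1\cap R)(J_2\cap R)\subseteq P$, and thus $J_i=(J_i\cap R)T\subseteq PT$ for some $i$.

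\emph{Spectral.} By a theorem of Anderson \cite[Theorem 4]{anderson}, being spectral is equivalent to being both stable and semifinite, so this case follows from the previous ones.
\end{proof}

\end{document}
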